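# Exact Redundancy of Lossy Source Coding on General Alphabets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the logarithmic redundancy of variable-length lossy coding under hypotheses that involve a single source letter. Under an average distortion constraint, the coefficient of $\log n$ exists whenever the $D$-tilted information has finite variance. It is determined by the rate-distortion function and its one-shot functional counterpart, and neither a stability condition nor an optimal channel is needed. Under an almost-sure constraint, the coefficient is governed by the rank of a $2\times2$ conditional covariance. Both coefficients follow, with no regularity assumption, for every bounded distortion measure and for every source on $\mathbb R^m$ whose distortion is a power of a norm. For squared error and any source with a density, the two redundancies are $\frac12\log n+O(1)$ and $\log n+O(1)$.

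## I. Introduction

A code that reproduces $n$ letters of a memoryless source with distortion $D$ has expected length at least $nR_{\mathrm I}(D)$, where $R_{\mathrm I}$ is the rate-distortion function. The excess is its redundancy. The least possible redundancy depends on whether distortion is constrained on average or almost surely.

For finite alphabets and the almost-sure constraint, Zhang, Yang and Wei [1] placed the coefficient of $\log n$ between $1/2$ and $1$. Yang and Zhang [2] extended the achievability bound to abstract alphabets, and Sriramu and Wagner [3] settled symmetric problems. The closest work is that of Fan [4], who found both coefficients for finite alphabets. On general alphabets, the average-distortion theorem of [4] assumes an optimal channel and a stability condition on nearly optimal ones. Its almost-sure theorem assumes covering and local concentration estimates for $n$-letter blocks. These conditions are verified there only for finite alphabets. Related logarithmic terms are known for fixed-length codes [5] and for the simulation of a fixed channel [6], [7].

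We obtain three improvements.

1. Theorem 1 gives the average-distortion coefficient without stability or attainment. The formula of [4] can fail in this generality. For finite alphabets, the remainder improves from $o(\log n)$ to $O(1)$.
2. Theorem 2 treats the almost-sure constraint without any $n$-letter estimate, and identifies the dichotomy of [4] as a case of a rank formula.
3. Corollary 1 determines both coefficients for all bounded distortion measures and all Euclidean sources with a norm-power distortion.

The change-of-measure argument in Lemma 3 and the use of block-level time sharing come from [4]. A similar two-dimensional estimate appears in [5]. Our almost-sure code uses the random maximal chain from Lubell's proof of Sperner's theorem [8].

Section II sets up the problem and Section III states the theorems, which are proved in Sections IV and V. Section VI verifies their hypotheses, and Section VII shows the limits of the results.

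## II. Problem Formulation and Preliminaries

Logarithms are natural, $\|\cdot\|$ is the total variation norm of a measure, and $c,C$ are positive constants independent of $n$. The alphabets $\mathcal X,\mathcal Y$ are standard Borel, $X^n\sim P^{\otimes n}$, and $d:\mathcal X\times\mathcal Y\to[0,\infty]$ is measurable. Write $d_n=n^{-1}\sum_i d(x_i,y_i)$.

For a channel with $I(X;Y)<\infty$, let $\rho(x,y)=\frac{dP_{X|Y=y}}{dP}(x)$ and $\imath=\log\rho$. Let $T=U\rho(X,Y)$, with $U$ independent and uniform on $(0,1)$. The *functional information* is $I_{\mathrm F}(X\to Y)=h(T\mid Y)$. It is set to $\infty$ if $I(X;Y)=\infty$.

We call $M=(Y,T)$ the *cell*. Given $M$, the source has law $P(\cdot\mid A_M)$, where $A_M=\{x:\rho(x,Y)\ge T\}$. Thus (see also [10])
$$
I_{\mathrm F}(X\to Y)=\mathbb E[-\log P(A_M)]=I(X;M). \tag{1}
$$

We use the following facts from [9].

- $I\le I_{\mathrm F}\le I+\log(1+I)+C$.
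- $I_{\mathrm F}$ is convex in the channel and does not increase when the output is processed.
- The infimum of $H(Y\mid Z)$ over representations $Y=f(X,Z)$, with $Z$ independent of $X$, lies in $[I_{\mathrm F},I_{\mathrm F}+1]$.

Define
$$
R_{\mathrm I}(t)=\inf_{\mathbb Ed\le t}I(X;Y),\quad
R_{\mathrm F}^n(t)=\inf_{\mathbb Ed_n\le t}I_{\mathrm F}(X^n\to Y^n),\quad
\overline R_{\mathrm F}^n(t)=\inf_{d_n\le t\ \mathrm{a.s.}}I_{\mathrm F}(X^n\to Y^n).
$$
By the third fact, the last two quantities are within an absolute constant of the least expected prefix-code length, measured in nats, with common randomness. Under the almost-sure constraint one can fix $Z$, so deterministic codes suffice.

**Standing assumption.** We fix $D$ such that $R:=R_{\mathrm I}(D)>0$, $R_{\mathrm I}(t)<\infty$ for some $t<D$, and $R_{\mathrm I}$ has a subgradient $-s<0$ at $D$.

Let $\alpha(D)$ and $\bar\alpha(D)$ be the limits of $(R_{\mathrm F}^n(D)-nR)/\log n$ and $(\overline R_{\mathrm F}^n(D)-nR)/\log n$, when they exist.

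For a probability measure $q$ on $\mathcal Y$, put $\phi_q(x)=\int e^{-sd(x,y)}q(dy)$. The channel $W^q(dy|x)=e^{-sd(x,y)}q(dy)/\phi_q(x)$ satisfies $I+s\mathbb Ed\le\mathbb E[-\log\phi_q]$, and the Gibbs variational principle gives
$$
L:=R+sD=\inf_W\{I(X;Y)+s\mathbb Ed\}=\inf_q\mathbb E[-\log\phi_q(X)].
$$
The next lemma is essentially due to Csiszár [11].

**Lemma 1 (Dual function).** There is a measurable $\phi:\mathcal X\to(0,1]$ with $\mathbb E[-\log\phi(X)]=L$ and $Z_y:=\mathbb E[e^{-sd(X,y)}/\phi(X)]\le1$ for every $y$.

*Proof.* By Mazur's lemma in $L^2(P)$ and convexity, some minimizing sequence $\phi_{q_k}$ converges almost everywhere to a function $\phi$. Fatou's lemma gives $\mathbb E[-\log\phi]\le L$. Comparing $q_k$ with $(1-\epsilon)q_k+\epsilon\delta_y$ gives
$$
\mathbb E\log\bigl(1-\epsilon+\epsilon e^{-sd(X,y)}/\phi_{q_k}(X)\bigr)\le\mathbb E[-\log\phi_{q_k}]-L.
$$
Let $k\to\infty$, divide by $\epsilon$, and let $\epsilon\to0$, using Fatou's lemma at each limit. This gives $Z_y\le1$. Hence $\mathbb E[\phi_q/\phi]\le1$ for every $q$, and Jensen's inequality gives $\mathbb E[-\log\phi]\ge L$. ∎

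Define
$$
j=-\log\phi-sD,\qquad J(x,y)=j(x)+s(D-d(x,y)),\qquad Q_y=Z_y^{-1}e^{J(\cdot,y)}P,
$$
where $Q_y$ is defined if $Z_y>0$. Then $\mathbb Ej(X)=R$. When an optimal channel exists, $j$ is the $D$-tilted information of [12]. Put $V=\operatorname{Var}j(X)\in[0,\infty]$.

The measure $\nu_q=e^J(P\otimes q)$ has mass at most one. For a joint law $\mu$ with $Y$-marginal $q$, put $\operatorname{gap}(\mu)=\mathrm{KL}(\mu\|\nu_q)$ and $\imath=\log\frac{d\mu}{d(P\otimes q)}$. If $\mu=PW$, then $\operatorname{gap}(\mu)=I+s\mathbb Ed-L$. After adding a point to carry the missing mass of $\nu_q$, Pinsker's inequality gives
$$
\|\mu-\nu_q\|\le\sqrt{2\operatorname{gap}(\mu)},\qquad
\mathbb E_\mu|\imath-J|\le\operatorname{gap}(\mu)+2\sqrt{2\operatorname{gap}(\mu)}. \tag{2}
$$
We also have
$$
0\le sd\le j+sD+\imath_-+|\imath-J|,\qquad \mu\{\imath<-a\}\le e^{-a}. \tag{3}
$$

A sequence of one-letter channels $X\to Y_k$ is an *optimizing sequence of level $t$* if $\mathbb Ed\to t$ and $I(X;Y_k)\to L-st$. By (2) and (3), along such a sequence $\imath-J\to0$ in $L^1$, and $d$, $J$, $\imath$ are uniformly integrable. Put $w=(j(X),d(X,Y_k))$. We use the following terms.

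- A vector $u\in\mathbb R^2$ is *null* if $\mathbb E|u\cdot(w-\mathbb E[w|Y_k])|\to0$. By uniform integrability, this means $u\cdot(w(X,Y_k)-w(X',Y_k))\to0$ in probability, where $X'$ is a conditionally independent copy of $X$ given $Y_k$.
- The *rank* of the sequence is the codimension of the space of null vectors.
- The sequence is *singular* if $(1,-s)$ is null.
- It is *adjustable* if $\liminf\mathbb E|d-\mathbb E[d|X]|>0$.

Random variables $\xi_k$ are *essentially $L^2$-bounded* if $\xi_k=\xi_k'+\xi_k''$ with $\sup_k\mathbb E\xi_k'^2<\infty$ and $\mathbb E|\xi_k''|\to0$. If $V<\infty$, then (3) shows that $d$ and $J$ have this property along every optimizing sequence.

**Lemma 2 (Upper bounds on functional information).**

(a) Let $\kappa$ be countably valued and let $q$ be a probability measure. Suppose that $\Pr\{Y\in dy,\kappa=k\mid X=x\}\le\beta(y,k)q(dy)$, with $\log\beta(Y,\kappa)$ integrable. Then every function $\hat Y$ of $(Y,\kappa)$ satisfies
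$$
I_{\mathrm F}(X\to\hat Y)\le\mathbb E\log\beta(Y,\kappa)+H(\kappa|Y)-\mathrm{KL}(P_Y\|q).
$$

(b) Let $\delta=\mathbb E|\imath-b(Y)|$ for a measurable function $b$. Then $I_{\mathrm F}-I\le\log(1+\delta)+C$, and $I_{\mathrm F}-I\to0$ as $\delta\to0$.

(c) An optimizing sequence is singular if and only if $I_{\mathrm F}-I\to0$ along it.

*Proof.* (a) The likelihood ratio of $X$ given $(Y,\kappa)=(y,k)$ is at most $\beta(y,k)/\bigl(\frac{dP_Y}{dq}(y)P(k|y)\bigr)$. The corresponding $T$ lies in an interval of this length, so its conditional entropy is at most the logarithm of the length. Average and apply data processing.

(b) Comparison with a two-sided geometric law shows that, for integer $\kappa$ and any function $g$,
$$
H(\kappa|Y)\le\log(1+\mathbb E|\kappa-g(Y)|)+C, \tag{4}
$$
and that $H(\kappa)\to0$ as $\mathbb E|\kappa|\to0$. Apply (a) with $q=P_Y$, $\kappa=\lceil(\imath-b)/a-1/2\rceil$ and $\log\beta=b+a(\kappa+1/2)$. This gives $I_{\mathrm F}\le I+a+H(\kappa)$, where $\mathbb E|\kappa|\le2\delta/a$. Take $a=1$ for the first claim and $a=\sqrt\delta$ for the second.

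(c) A singular sequence has $I_{\mathrm F}-I\to0$ by (b). Conversely, suppose that $I_{\mathrm F}-I=I(X;T|Y)\to0$. Then the laws of $(X,Y,T)$ and $(X',Y,T)$ merge in total variation. Since $T\le\rho(X,Y)$,
$$
\mathbb E\bigl(1-\rho(X',Y)/\rho(X,Y)\bigr)_+=\Pr\{T>\rho(X',Y)\}\to0.
$$
By symmetry, $\imath(X,Y)-\imath(X',Y)\to0$ in probability. The same then holds for $J$. ∎

Both converses use the following quantities. Fix $K\ge1$ and $y^n$ with all $Z_{y_i}>0$. Let $\Delta_i=w(X,y_i)-w(X',y_i)$, with $X,X'$ independent of law $Q_{y_i}$, and put
$$
\Sigma_K(y^n)=\frac1n\sum_i\mathbb E\bigl[\Delta_i\Delta_i^{\mathsf T}\mathbf 1_{\{|\Delta_i|\le K\}}\bigr],\qquad
\sigma_K(y^n)=(1,-s)\,\Sigma_K(y^n)\,(1,-s)^{\mathsf T}.
$$
Write $F=\sum_ij(x_i)$, $G=sn(D-d_n)$ and $S=F+G=\sum_iJ(x_i,y_i)$.

**Lemma 3 (Change of measure).** Let $P^{\otimes n}(A)>0$, with $F$ and $G$ integrable on $A$. Then
$$
\Gamma:=-\log P^{\otimes n}(A)-\mathbb E[S|A]\ \ge\ \max\bigl\{0,\ \tfrac12\log(1+n\sigma_K)-C_K\bigr\}. \tag{5}
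$$
If $d_n\le D$ almost everywhere on $A$, then also
$$
-\log P^{\otimes n}(A)-\mathbb E[F|A]\ \ge\ \tfrac12\log\det(I_2+n\Sigma_K)-C_K. \tag{6}
$$

*Proof.* The quantity $\Gamma$ is the divergence of $P^{\otimes n}(\cdot|A)$ from the subprobability measure $\bigotimes_ie^{J(\cdot,y_i)}P$, so it is nonnegative.

Let $\nu=\bigotimes_iQ_{y_i}$ and $f=\mathbb E[F|A]$. On $A$ we have $dP^{\otimes n}/d\nu\le e^{-F-G}$. As in [4, Lemma 2], under the hypothesis of (6),
$$
P^{\otimes n}(A)=\mathbb E[(F-f+1)\mathbf 1_A]\le e^{-f}\,\mathbb E_\nu\bigl[(F-f+1)_+e^{-(F-f)-G}\mathbf 1_{\{G\ge0\}}\bigr].
$$
Summing over unit squares bounds this by $Ce^{-f}\sup_z\nu\{\sum_iw_i\in z+[0,1)^2\}$.

By Esseen's inequality [13], this supremum is at most $C_K\int_{|v|\le1/K}\prod_i|\varphi_i(v)|\,dv$, where $\varphi_i$ is the characteristic function of $w_i$. We have $|\varphi_i(v)|^2=\mathbb E\cos(v\cdot\Delta_i)$, and $1-\cos z\ge z^2/3$ for $|z|\le1$. The integrand is therefore at most $\exp(-nv^{\mathsf T}\Sigma_Kv/6)$, and the integral is at most $C\det(I_2+n\Sigma_K)^{-1/2}$. This proves (6).

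Replacing $(F,G)$ by $(S,0)$ gives
$$
\Gamma\ge-\log\sup_z\nu\{S\in[z,z+1)\}-C. \tag{7}
$$
The same Fourier estimate in one dimension now proves (5). ∎

## III. Characterization of the Coefficients

### A. Average Distortion

Let $\mathcal T$ be the set of levels of optimizing sequences, and $\mathcal T_0$ the set of levels of singular ones. By Lemma 2(c),
$$
\mathcal T=\{t:R_{\mathrm I}(t+)=L-st\},\qquad \mathcal T_0=\{t:R_{\mathrm F}^1(t+)=L-st\}.
$$
These are the sets where the supporting line at $D$ touches the curves $R_{\mathrm I}$ and $R_{\mathrm F}^1$. They are compact intervals, $\mathcal T_0\subseteq\mathcal T$, and $\mathcal T_0$ may be empty. Put $\theta(D)=1$ if $\mathcal T_0$ is empty, and otherwise
$$
\theta(D)=\min\{\theta\in[0,1]:D=\theta t_1+(1-\theta)t_0,\ t_1\in\mathcal T,\ t_0\in\mathcal T_0\}. \tag{8}
$$
As a function on $\mathcal T$, this vanishes on $\mathcal T_0$ and rises linearly to $1$ at each endpoint of $\mathcal T$ outside $\mathcal T_0$.

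Call a level *admissible* if, along some optimizing sequence of that level, $J-b_k(Y_k)$ is essentially $L^2$-bounded for suitable functions $b_k$.

**Theorem 1.** Suppose that every level in $\mathcal T$ is admissible, as is the case when $V<\infty$. Then
$$
R_{\mathrm F}^n(D)=nR+\frac{\theta(D)}2\log n+o(\log n).
$$
The remainder is $O(1)$ if $\mathcal T_0$ is empty or both alphabets are finite. It is zero for every $n$ if $D\in\mathcal T_0$. The corresponding lower bounds hold without admissibility.

For the value of $\alpha(D)$, the proof needs only that the minimum in (8) be approached through admissible levels. This is the analogue of the moment condition in [4].

If $V<\infty$ and $D$ lies on no affine piece of $R_{\mathrm I}$, then $\mathcal T=\{D\}$ and there are only two possibilities. The redundancy is identically zero if $R_{\mathrm F}^1(D)=R$, and is $\frac12\log n+O(1)$ otherwise.

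### B. Almost-Sure Distortion

Let $r\in\{0,1,2\}$ be the least rank of an optimizing sequence of level $D$. An optimizing sequence *satisfies (M)* if one of the following holds.

- **(M1)** $d$ is bounded and $\overline R_{\mathrm F}^{n_0}(D)<\infty$ for some $n_0$.
- **(M2)** There are a countably valued map $f$ with $d(X,f(X))\le D$ almost surely, functions $b_k$, and conditional probability mass functions $\pi_k$ such that $d(X,Y_k)$, $j(X)-b_k(Y_k)$ and $\log\pi_k(f(X)|Y_k)$ are essentially $L^2$-bounded.

**Theorem 2.**

(a) We always have $\overline R_{\mathrm F}^n(D)\ge nR+\frac r2\log n-o(\log n)$. The error is $O(1)$ if $V<\infty$, or if no optimizing sequence of level below $D$ has rank below $r$.

(b) If an adjustable optimizing sequence of level $D$ and rank $r'$ satisfies (M), then $\overline R_{\mathrm F}^n(D)\le nR+\frac{r'}2\log n+O(1)$.

In particular, $\bar\alpha(D)=r/2$ if a sequence of least rank is adjustable and satisfies (M).

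For example, take finite alphabets, with infinite distortion values allowed and $D\ge\max_x\min_yd(x,y)$. If the optimal channel is unique and $d(X,Y)$ is not a function of $X$ under it, then
$$
\bar\alpha(D)=\tfrac12\operatorname{rank}\,\mathbb E\operatorname{Cov}\bigl((j(X),d(X,Y))\mid Y\bigr).
$$

## IV. Proof of the Average-Distortion Characterization

### A. From Block Channels to Optimizing Sequences

In both converses it suffices to consider block channels with $\mathbb Ed_n\le D$ and $I_{\mathrm F}\le nR+\log n$, for $n$ in an infinite set. Let $\Gamma(M)$ be the quantity (5) for $A_M$ and $Y^n$. By (1),
$$
I_{\mathrm F}(X^n\to Y^n)-nR=\mathbb E\Gamma(M)+sn(D-\mathbb Ed_n)\le\log n. \tag{9}
$$
Let $(X_*,Y_*)$ be the pair at an independent, uniformly chosen coordinate. Put $\eta_n=\mathbb E|F/n-R|$. Then $\eta_n\to0$, and $\eta_n=O(n^{-1/2})$ if $V<\infty$.

**Lemma 4 (Extraction).** Let $\mathcal E_n$ be events determined by $M$, with $\Pr(\mathcal E_n)\ge n^{-1/2}$. Let $\mu_n$ be the law of $(X_*,Y_*)$ given $\mathcal E_n$. Along a subsequence there is an optimizing sequence $W_n$, of some level $t$, with the following properties.

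1. $t\le\liminf\mathbb E_{\mu_n}d$.
2. If $\eta_n=o(\Pr(\mathcal E_n))$, then $d$ is uniformly integrable under $\mu_n$ and $t=\lim\mathbb E_{\mu_n}d$.
3. If $K_n\to\infty$, $u_n\to u$, and $u_n^{\mathsf T}\Sigma_{K_n}(Y^n)u_n\to0$ uniformly on $\mathcal E_n$, then $u$ is null.

*Proof.* Let $P_n$ and $q_n$ be the marginals of $\mu_n$. Divergence from a product measure is superadditive, and divergence is convex. Hence
$$
\operatorname{gap}(\mu_n)\le\frac{\mathbb E[\Gamma|\mathcal E_n]}n,\qquad
\mathrm{KL}(P_n\|P)\le\frac1n\log\frac1{\Pr(\mathcal E_n)}. \tag{10}
$$
Both bounds tend to zero. The $X$-marginal of $\nu_{q_n}$ is $(\phi_{q_n}/\phi)P$, so (2) gives $\phi_{q_n}/\phi\to1$ in $L^1(P)$.

Fix $q^0$ with $\mathbb E[-\log\phi_{q^0}]<\infty$, and put $q_n'=(1-\epsilon_n)q_n+\epsilon_nq^0$. For a constant $\epsilon_n=\epsilon$, domination by $-\log(\epsilon\phi_{q^0})$ gives
$$
\limsup\mathbb E[-\log\phi_{q_n'}]\le L-\log(1-\epsilon).
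$$
So $\mathbb E[-\log\phi_{q_n'}]\to L$ if $\epsilon_n\to0$ slowly enough. Then $W_n=W^{q_n'}$ is optimizing along a subsequence on which its distortion converges.

We have $PW_n\ge(1-\epsilon_n)(\phi/\phi_{q_n'})\nu_{q_n}$, and $\phi/\phi_{q_n'}\to1$ in $P$-probability. Therefore $PW_n$, $\nu_{q_n}$, $\mu_n$ and $q_n(dy)Q_y(dx)$ all merge in total variation. Property 1 follows because $d$ is uniformly integrable under $PW_n$.

For property 2, note that $|\mathbb E_{\mu_n}j-R|\le\eta_n/\Pr(\mathcal E_n)\to0$. Since $j$ is bounded below and $\|P_n-P\|\to0$, the function $j$ is uniformly integrable under $\mu_n$. By (2) and (3), so is $d$.

For property 3, the laws of the conditionally independent triples $(X,X',Y)$ built from $PW_n$ and from $q_n(dy)Q_y(dx)$ also merge. Under the first law, $\Delta=w(X,Y)-w(X',Y)$ is tight. Under the second, $\mathbb E[(u_n\cdot\Delta)^2\mathbf 1_{\{|\Delta|\le K_n\}}]\to0$. Hence $u\cdot\Delta\to0$ in probability. ∎

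### B. Proof of Theorem 1

*Achievability.* Write $D=\theta t_1+(1-\theta)t_0$ with $t_1$ admissible and $t_0\in\mathcal T_0$. If $\mathcal T_0$ is empty, take $\theta=1$ and $t_1=D$. Fix $n$ and let $k\to\infty$ along the two optimizing sequences, using each channel independently on all $n$ coordinates.

At level $t_1$, the sum $\sum_i(\imath(X_i,Y_i)-b_k(Y_i))$ has mean absolute deviation at most $C\sqrt n$ in the limit. Lemma 2(b) gives
$$
\limsup_kI_{\mathrm F}\le n(L-st_1)+\tfrac12\log n+C.
$$
At level $t_0$ the corresponding sum tends to zero in $L^1$, so $I_{\mathrm F}\to n(L-st_0)$.

Mix the two block channels with weights $\theta$ and $1-\theta$. The function $R_{\mathrm F}^n$ is convex and finite near $D$, hence continuous at $D$. It follows that
$$
R_{\mathrm F}^n(D)\le nR+\theta\bigl(\tfrac12\log n+C\bigr).
$$
When $\theta=0$, this and $I_{\mathrm F}\ge I$ give $R_{\mathrm F}^n(D)=nR$.

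*Converse.* Choose block channels within $1$ of the infimum, and let $\mathcal E_{n,K}=\{\sigma_K(Y^n)\le1/K\}$. By (5) and (9),
$$
R_{\mathrm F}^n(D)+1-nR\ge\bigl(1-\Pr(\mathcal E_{n,K})\bigr)\bigl(\tfrac12\log n-C_K\bigr). \tag{11}
$$

Suppose that $\mathcal T_0$ is empty. Then for some $K$ we have $\Pr(\mathcal E_{n,K})<n^{-1/2}$ for all large $n$. Otherwise, letting $K\to\infty$ and $n=n_K\to\infty$ in Lemma 4 would produce a singular sequence. So (11) gives the lower bound with error $O(1)$.

In general, let $p=\limsup_K\limsup_n\Pr(\mathcal E_{n,K})$. By (11), it suffices to show that $1-p\ge\theta(D)$, and we may assume $p>0$. Choose $K,n\to\infty$ with $\Pr(\mathcal E_{n,K})\to p$. Along a subsequence, Lemma 4 gives
$$
\mathbb E[d_n|\mathcal E_{n,K}]\to t_0\in\mathcal T_0.
$$
If $p<1$, the same lemma gives $\mathbb E[d_n|\mathcal E_{n,K}^c]\to t_1\in\mathcal T$. Since $\mathbb Ed_n\to D$ by (9), we obtain $D=pt_0+(1-p)t_1$. If $p=1$, property 2 for the sure event shows that the complement contributes no distortion in the limit, so $D=t_0$. In both cases $1-p\ge\theta(D)$.

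*Finite alphabets.* We may assume that $P$ has full support and $\mathcal T_0$ is nonempty. Call $y$ singular if $J(\cdot,y)$ is constant on the support of $Q_y$, and let $N$ count the nonsingular letters of $Y^n$. For a large fixed $K$, (5) gives $\Gamma\ge\frac12\log(1+N)-C$.

Put $\epsilon_n=\sqrt{(\log n)/n}$. For an event $\mathcal E$ determined by $M$, let $v(y)=\Pr\{Y_*=y,\mathcal E\}$. By (2), (9) and (10), this vector satisfies the linear system
$$
v\ge0,\qquad\sum_yv(y)\bigl(e^{J(x,y)}-1\bigr)=0\quad(x\in\mathcal X) \tag{12}
$$
up to an error $O(\epsilon_n)$. Likewise, $\mathbb E[d_n\mathbf 1_{\mathcal E}]$ is within $O(\epsilon_n)$ of $\sum_yv(y)Z_y\mathbb E_{Q_y}d$. A nonzero exact solution of (12), normalized to a probability $q$, makes $\nu_q$ the joint law of an optimal channel. That channel is singular if $q$ charges only singular letters.

Hoffman's theorem [14] states that the distance to the solution set of a feasible finite linear system is at most a constant times the violation. Apply it to $\mathcal E=\{N>zn\}$, where $0<z<1$. Apply it also to the complement, with the extra equations $v(y)=0$ for nonsingular $y$, which are violated by at most $z$. With $\theta'=\Pr\{N>zn\}$, we obtain
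$$
D=\theta't_1+(1-\theta')t_0+O(\epsilon_n+z),\qquad t_1\in\mathcal T,\ t_0\in\mathcal T_0.
$$
The function (8) is Lipschitz on $\mathcal T$, so $\theta'\ge\theta(D)-C(\epsilon_n+z)$. Hence
$$
\mathbb E\log(1+N)=\int_0^1\Pr\{N>zn\}\frac{n\,dz}{1+nz}\ge\theta(D)\log n-O(1).
$$
Together with (9), this completes the proof. ∎

## V. Proof of the Almost-Sure Characterization

### A. Achievability by Random Chains

We sample the product channel and then alter about $\sqrt n$ coordinates to bring the total distortion just below $nD$.

*Choice of channel.* Under (M1), $j$ is bounded and we take $b_k=0$. For each $n$, choose a member $W$ of the given sequence, with output law $q$ and functions $b,\pi$. Choose it so far along the sequence that each of the following is at most $n^{-2}$:

- $|\mathbb Ed-D|$ and $\mathbb E|\imath-J|$;
- the $L^1$ parts of the variables in (M2);
- $\mathbb E|u\cdot(w-\mathbb E[w|Y])|$, for each of the finitely many null vectors used below.

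Let $\zeta$ be a centered sum of $n$ independent copies of one of the essentially $L^2$-bounded variables. It is the sum of a term with second moment $O(n)$ and a term with first absolute moment $O(1)$. Therefore
$$
\mathbb E|\zeta|=O(\sqrt n),\qquad\Pr\{|\zeta|>cn\}=O(1/n),\qquad\mathbb E[\zeta^2\mathbf 1_{\{|\zeta|\le Cn\}}]=O(n), \tag{13}
$$
and $\mathbb E[|\zeta|\mathbf 1_{\mathcal B}]=O(1)$ whenever $\Pr(\mathcal B)=O(1/n)$.

*The chain.* Given $X_i$, draw two independent candidates $Y_i^0,Y_i^1$ from $W(\cdot|X_i)$. Call $i$ *active* if
$$
c\le|d(X_i,Y_i^0)-d(X_i,Y_i^1)|\le K,\qquad|b(Y_i^0)-b(Y_i^1)|\le K.
$$
By adjustability, uniform integrability of $d$, and tightness of $b(Y)$, we can fix $c,K$ so that this has probability at least $c$ for all large $n$. Let $N$ be the number of active coordinates.

At each inactive coordinate, select a candidate by a fair coin. Put the active coordinates in uniformly random order. For $0\le l\le N$, let block $l$ use the candidate of larger distortion at the first $l$ active coordinates and the other candidate at the rest. Its total distortion $\Phi_l$ increases with $l$ in steps between $c$ and $K$.

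Draw $B\sim\operatorname{Bin}(N,1/2)$ and let $Y^n$ be block $B$. This is a uniform selection among the candidates, so $Y^n$ is the output of $W^{\otimes n}$. Put
$$
\mathcal G=\bigl\{N\ge cn/2,\ \ |B-N/2|+|\Phi_B-nD|/c\le cn/8\bigr\}.
$$
By Chebyshev's inequality and (13), $\Pr(\mathcal G^c)=O(1/n)$. On $\mathcal G$ we have $\Phi_0<nD<\Phi_N$, so $\tau=\max\{l:\Phi_l\le nD\}$ satisfies
$$
nD-K<\Phi_\tau\le nD,\qquad|\tau-B|\le|\Phi_B-nD|/c+1. \tag{14}
$$
Let $\tilde Y^n$ be block $\tau$ on $\mathcal G$, and $Y^n$ on $\mathcal G^c$. Its total distortion $\tilde\Phi$ satisfies $\mathbb E|\tilde\Phi-nD|=O(1)$.

*The density bound.* Define $\kappa_1=\lceil\Lambda\rceil$, where
$$
\Lambda=\log2+\sum_i\imath(X_i,\tilde Y_i)+\mathbf 1_{\mathcal G}\Bigl(\tfrac12\log(2n)+\frac{4(\tau-N/2)^2}N\Bigr).
$$
Condition on $X^n=x^n$ and on all candidates. Fix a selection $\omega\in\{0,1\}^n$ that takes the larger distortion at $l$ active coordinates, and let $y^\omega$ be the selected block. The chain passes through $\omega$ with probability
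$$
2^{-(n-N)}\binom Nl^{-1}\le2^{-n}\sqrt{2N}\,e^{4(l-N/2)^2/N}.
$$
Here $N\ge1$ on $\mathcal G$, and we used $\binom Nl\ge(2N)^{-1/2}e^{Nh_2(l/N)}$ and $\log2-h_2(z)\le4(z-1/2)^2$, where $h_2$ is binary entropy. The probability that $\mathcal G^c$ occurs and $\omega$ is selected is at most $2^{-n}$.

Adding the two cases, the probability of selecting $\omega$ with $\kappa_1=k$ is at most $2^{-n}\exp(k-\sum_i\imath(x_i,y_i^\omega))$. For fixed $\omega$, the block $y^\omega$ has law $W^{\otimes n}(\cdot|x^n)$. Averaging over candidates and summing over $\omega$ gives
$$
\Pr\{\tilde Y^n\in dy^n,\ \kappa_1=k\mid X^n=x^n\}\le e^kq^{\otimes n}(dy^n). \tag{15}
$$

*Exceptional blocks.* Let $\kappa_2$ be a blank symbol on $\mathcal G$, and a description of a feasible reproduction on $\mathcal G^c$. We claim that $H(\kappa_2|\tilde Y^n)=O(1)$.

Under (M2), describe $(f(X_i))_{i\le n}$ with length $-\sum_i\log\pi(f(X_i)|Y_i)$. Its expectation over $\mathcal G^c$ is $O(1)$, by the statement after (13).

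Under (M1), there is a feasible quantizer of $n_0$-blocks with finite entropy. Apply it to all $n$ cyclic windows of length $n_0$, and keep for each letter the best of its $n_0$ reproductions. The total distortion is at most $nD$. The description consists of the $n$ window codewords and $n\log n_0$ further nats. Since $d$ is bounded, Chebyshev's inequality shows that $\mathcal G^c$ has conditional probability $O(1/n)$, uniformly in the contents of any one window. The expected cost on $\mathcal G^c$ is again $O(1)$.

*Evaluation.* Each $\tilde Y_i$ is one of two candidates, so $\mathbb E\sum_i|\imath-J|(X_i,\tilde Y_i)\le2/n$. With (13) and (14), this gives
$$
\mathbb E\bigl|\Lambda-F-\tfrac12\log n\bigr|=O(1). \tag{16}
$$
The pair $(\tilde Y^n,\kappa_2)$ determines an almost surely feasible reproduction. Lemma 2(a), with $\kappa=(\kappa_1,\kappa_2)$ and the bound (15), yields
$$
\overline R_{\mathrm F}^n(D)\le nR+\tfrac12\log n+H(\kappa_1|\tilde Y^n)-\mathrm{KL}(P_{\tilde Y^n}\|q^{\otimes n})+O(1). \tag{17}
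$$

On $\mathcal G$ we have $|\sum_ib(\tilde Y_i)-\sum_ib(Y_i)|\le K|\tau-B|$. Thus $F-\sum_ib(\tilde Y_i)$ is within $O(\sqrt n)$ of a constant in $L^1$. By (4) and (16), $H(\kappa_1|\tilde Y^n)\le\frac12\log n+O(1)$. This proves Theorem 2(b) for $r'=2$. Each of the following two cases saves $\frac12\log n$.

*Case 1: $(1,\lambda)$ is null for some $\lambda$.* Put $g(y)=\mathbb E[j+\lambda d\mid Y=y]$. Then $F$ is within $O(1)$ of $\sum_ig(\tilde Y_i)-\lambda nD$ in $L^1$. Hence $H(\kappa_1|\tilde Y^n)=O(1)$.

*Case 2: $(0,1)$ is null.* Put $g(y)=\mathbb E[d\mid Y=y]$. The event $|\sum_ig(y_i)-nD|\le K+1$ has probability $1-O(1/n)$ under $P_{\tilde Y^n}$. The variables $g(Y)$ are uniformly integrable, and
$$
\mathbb E|g(Y)-\mathbb Eg(Y)|\ge\tfrac12\mathbb E|d-\mathbb E[d|X]|-o(1)
$$
is bounded away from zero. The Fourier estimate in Lemma 3 therefore bounds the probability of the same event under $q^{\otimes n}$ by $O(n^{-1/2})$. By data processing, the divergence in (17) is at least $\frac12\log n-O(1)$.

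One of these cases occurs if $r'=1$, and both occur if $r'=0$. This proves Theorem 2(b). ∎

### B. Converse

We may assume $r\ge1$. Choose feasible block channels within $1$ of the infimum. Let $\mathcal E_{n,K}$ be the event that the $r$th largest eigenvalue of $\Sigma_K(Y^n)$ is at most $1/K$. By (1), $I_{\mathrm F}-nR$ is the mean of the left side of (6) over the cells. That side is at least $\Gamma\ge0$, so
$$
\overline R_{\mathrm F}^n(D)+1-nR\ge\bigl(1-\Pr(\mathcal E_{n,K})\bigr)\bigl(\tfrac r2\log n-C_K\bigr). \tag{18}
$$

Put $p_n=n^{-1/3}+\sqrt{\eta_n}$. We claim that for some $K$, $\Pr(\mathcal E_{n,K})<p_n$ for all large $n$. Suppose not. Let $K\to\infty$, taking for each $K$ a sufficiently large $n$ with $\Pr(\mathcal E_{n,K})\ge p_n$.

If $r=1$, put $\mathcal E_n=\mathcal E_{n,K}$. On this event $\Sigma_K\preceq K^{-1}I_2$.

If $r=2$, take a $K^{-2}$-net of $O(K^2)$ points on the unit circle. Since $\Sigma_K\preceq K^2I_2$, on $\mathcal E_{n,K}$ some net point $u$ satisfies $u^{\mathsf T}\Sigma_Ku\le4/K$. A single net point works on a subevent $\mathcal E_n$ of probability at least $cp_n/K^2$. Pass to a subsequence on which these points converge.

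In both cases, taking $n$ large relative to $K$ ensures that $\Pr(\mathcal E_n)\ge n^{-1/2}$ and $\eta_n=o(\Pr(\mathcal E_n))$. Since $d_n\le D$ almost surely, (9) gives
$$
0\le D-\mathbb E[d_n|\mathcal E_n]\le\frac{\log n}{sn\Pr(\mathcal E_n)}\to0.
$$
Lemma 4 now produces an optimizing sequence of level $D$ and rank below $r$. This contradiction proves the claim.

By (18), the error in the lower bound is $O(1+p_n\log n)$. This is always $o(\log n)$, and it is $O(1)$ when $V<\infty$. If no level below $D$ has a sequence of rank below $r$, repeat the argument with $p_n=n^{-1/3}$, using property 1 of Lemma 4 in place of property 2. ∎

## VI. Bounded and Euclidean Specializations

Call $d$ *tame* if for all $\epsilon>0$ and $a<\infty$ there is $a'<\infty$ such that, for every $y$,
$$
P\{d(X,y)\le a\}\ge\epsilon\quad\Longrightarrow\quad P\{d(X,y)>a'\}\le\epsilon.
$$
Bounded distortions are tame, as are finite-valued ones with $\mathcal Y$ finite.

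Tameness also holds if $d(x',y)\le C(d(x,y)+\delta(x,x'))$ for a finite measurable $\delta$. To see this, choose $a''$ with $P^{\otimes2}\{\delta>a''\}\le\epsilon^2$ and take $a'=C(a+a'')$. This covers every power of a separable metric.

Let $D_0=\inf\{t:R_{\mathrm I}(t)=0\}$. Let $D_1$ be the left endpoint of the affine piece of $R_{\mathrm I}$ that ends at $D_0$. Put $D_1=D_0$ if there is no such piece or $D_0=\infty$.

**Corollary 1.** Assume one of the following.

1. $d$ is bounded, $R_{\mathrm I}(D)>0$, and $R_{\mathrm I}(t)<\infty$ for some $t<D$.
2. $\mathcal X=\mathcal Y=\mathbb R^m$, $d(x,y)=|x-y|^p$ for a norm $|\cdot|$ and $p>0$, $D>0$, and $0<R_{\mathrm I}(D)<\infty$.
3. The standing assumption holds, $d$ is tame, and some countably valued $f$ with $d(X,f(X))\le D$ almost surely has a law $\pi$ with $\mathbb E\log^2\pi(f(X))<\infty$.

Then
$$
\alpha(D)=\begin{cases}\dfrac12,&D\le D_1,\\[6pt]\dfrac12\,\dfrac{D_0-D}{D_0-D_1},&D_1<D<D_0,\end{cases}
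$$
and the remainder is $O(1)$ when $D<D_1$. Moreover,
$$
\overline R_{\mathrm F}^n(D)=nR+\frac{1+\mathbf 1_{\{V>0\}}}2\log n+O(1),
$$
unless, in case 1, the left side is infinite for every $n$.

In case 2 with squared Euclidean error, if $P$ is not singular with respect to Lebesgue measure, then
$$
R_{\mathrm F}^n(D)=nR+\tfrac12\log n+O(1),\qquad\overline R_{\mathrm F}^n(D)=nR+\log n+O(1).
$$

### A. Rank and Adjustability

**Lemma 5.** If $d$ is tame, every optimizing sequence of level $t<L/s$ is adjustable and nonsingular, and has rank $1+\mathbf 1_{\{V>0\}}$.

*Proof.* Let $q_k$ be the output laws. We first show that $d$ is tight under $P\otimes q_k$. By Markov's inequality, outside a set of $y$ of $q_k$-measure $\epsilon$, both $\mathrm{KL}(P_{X|y}\|P)$ and $\mathbb E[d|Y=y]$ are at most some $C_\epsilon$. For such $y$ we have $P_{X|y}\{d\le2C_\epsilon\}\ge1/2$. Data processing gives
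$$
P\{d(X,y)\le2C_\epsilon\}\ge e^{-2(C_\epsilon+\log2)},
$$
and tameness gives tightness.

By (2), $\rho_k-e^J\to0$ in $L^1(P\otimes q_k)$. Hence, under $P\otimes q_k$, $\log\rho_k$ is tight and $\log\rho_k-J\to0$ in probability. The conditionally independent triples $(X,X',Y)$ and $(X,Y,Y')$ have densities $\rho_k(x,y)\rho_k(x',y)$ and $\rho_k(x,y)\rho_k(x,y')$ with respect to the fully independent laws. Convergence in probability therefore transfers to the independent laws, under which we now work.

The densities $\rho_k$ are uniformly integrable because mutual information is bounded. No subsequence can satisfy $\mathbb E|\rho_k-1|\to0$. Indeed, uniform integrability of $\imath$ under the channel laws would then give $I\to0$, that is, $t=L/s$.

If the sequence is not adjustable, then $J(X,Y)-J(X,Y')\to0$ in probability along a subsequence. So $\rho_k(X,Y)-\rho_k(X,Y')\to0$ in $L^1$. Integrating over $Y'$ gives $\mathbb E|\rho_k-1|\to0$, which is impossible.

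Next suppose that $u$ is null with $u_2\ne0$, and put $\lambda=1+su_1/u_2$. Then $J(X,Y)-J(X',Y)-\lambda(j(X)-j(X'))\to0$ in probability. Consequently
$$
\rho_k(X,Y)e^{-\lambda j(X)}-\rho_k(X',Y)e^{-\lambda j(X')}\to0
$$
in $L^1$ on every set where $j(X)$ and $j(X')$ are bounded. Integrating over $Y$ shows that $\lambda j(X)$ is constant. Then $\rho_k(X,Y)-\rho_k(X',Y)\to0$ in $L^1$, and integrating over $X'$ gives the same contradiction.

Thus every null vector is a multiple of $(1,0)$. That vector is null exactly when $j(X)=j(X')$ almost surely under the independent law, which means $V=0$. ∎

Adjustability also makes $s$ unique. With two slopes, $\imath$ would approach both versions of $J$, making $d$ asymptotically a function of $X$.

By Lemma 5, $\mathcal T_0\subseteq\{L/s\}$. If $R_{\mathrm I}(L/s)=0$, then $L/s=D_0$ and $\mathcal T=[D_1,D_0]$. Also $\mathcal T_0=\{D_0\}$, by (2) and Lemma 2(b). Otherwise $\mathcal T_0$ is empty and $D\le D_1$. So (8) gives the formula in Corollary 1. Lemma 5 also supplies the rank conditions in Theorem 2. It remains to check the standing assumption, admissibility and (M).

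### B. Moment Conditions

*Case 1.* Here $D_0<\infty$, so $s>0$, and $j$ is bounded. Condition (M1) holds unless $\overline R_{\mathrm F}^n(D)$ is always infinite.

*Case 3.* Since $J(x,f(x))\ge j(x)$,
$$
\mathbb E[e^{j(X)}\pi(f(X))]\le\sum_y\pi(y)Z_y\le1.
$$
Thus $j(X)+\log\pi(f(X))$ has an exponential upper tail. As $j\ge-sD$, we get $V<\infty$. Condition (M2) holds with $b_k=0$ and $\pi_k=\pi$.

*Case 2.* Partition $\mathbb R^m$ into congruent cubes, and let $f(x)$ be the center of the cube $\Omega(x)$ containing $x$. Given $y$, the point $f(x)$ can be described with length
$$
C+(m+1)\log(1+|x-y|). \tag{19}
$$
So any channel of finite information and distortion gives $H(f(X))\le I(X;Y)+H(f(X)|Y)<\infty$. This holds for every cube size, so $R_{\mathrm I}$ is finite on $(0,\infty)$. Replacing $f(X)$ by $0$ on a large ball shows that $R_{\mathrm I}(t)\to0$ as $t\to\infty$. The standing assumption follows. Fix the cube size so that $d(x,f(x))\le D$.

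The joint laws of an optimizing sequence are tight. By lower semicontinuity of mutual information and uniform integrability of $d$, a weak limit is a channel of the same level with zero gap. Its joint law is $\nu_q$, and $\phi=\phi_q$ almost everywhere. We check the moments for this channel.

Taking $y$ at the center of a cube in $Z_y\le1$ shows that the measure $P(dx)/\phi(x)$ gives every cube mass at most $C$. Summing over cubes,
$$
\mathbb Ee^{sd(X,Y)/2}=\iint e^{-sd(x,y)/2}\,\frac{P(dx)}{\phi(x)}\,q(dy)\le C.
$$
So $d$ and the length (19) are square integrable.

Put $b(y)=-\log q(\Omega(y))$. Restricting the integral defining $\phi_q$ to $\Omega(Y)$ gives
$$
-\log\phi(X)-b(Y)\le C(1+d(X,Y)).
$$
In the other direction,
$$
\mathbb E[\phi(X)e^{b(Y)}]=\iint e^{-sd(x,y)}\frac{q(dy)}{q(\Omega(y))}P(dx)\le\sup_x\sum_\Omega\sup_{y\in\Omega}e^{-sd(x,y)}\le C.
$$
Hence $j(X)-b(Y)$ is square integrable. Every level is admissible, and (M2) holds.

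*Squared error.* The function $\phi_q$ is now a Gaussian convolution. It is real analytic and positive, and it vanishes at infinity, so its level sets are Lebesgue null. If $P$ is not singular, this gives $V>0$. Related criteria for $V=0$ appear in [15].

Two optimal output laws for the slope $s$ have functions $\phi_q$ that agree on a set of positive Lebesgue measure, and hence everywhere. Fourier inversion shows that the two laws coincide. So $\mathcal T=\{D\}$ and $\mathcal T_0$ is empty. This completes the proof of Corollary 1. ∎

## VII. Sharpness of the Hypotheses

**Example 1 (A moment condition is needed).** Let $X=(B_0,\dots,B_N)$ consist of fair bits, with $\Pr\{N=k\}\propto k^{-1-\gamma}$ for $k\ge1$ and $1<\gamma<2$. Outputs are infinite bit sequences. Put $d=\mathbf 1_{\{B_0\ne y_0\}}$ if $y_i=B_i$ for $1\le i\le N$, and $d=\infty$ otherwise.

For $0<D<1/2$, fair coin flips give $\phi=2^{-N}(1+e^{-s})/2$, with every $Z_y=1$. Under every $Q_y$, the variable $N$ keeps its law, and $J$ is $N\log2$ plus an independent term. By the stable local limit theorem [16], the supremum in (7) is $O(n^{-1/\gamma})$. Thus $R_{\mathrm F}^n(D)\ge nR+\gamma^{-1}\log n-O(1)$, and the coefficient exceeds $1/2$.

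**Example 2 (Adjustability is needed).** Let $X=(A,B)$ be two fair bits. The bit $A$ must be reproduced exactly, and $B$ must be reproduced exactly or erased. The distortion of a permitted output is $A+\mathbf 1_{\{B\text{ erased}\}}$.

At $D=3/2$ we have $R=\log2$, and the standing assumption and (M2) hold with $s=\frac12\log2$. An almost surely feasible code leaves at least $(\sum_iA_i-n/2)_+$ of the bits $B_i$ unerased. Hence $\overline R_{\mathrm F}^n(D)\ge nR+c\sqrt n$.

**Example 3 (Tameness is needed in Corollary 1).** Let $X$ be binary, let $y$ range over strictly positive distributions, and put $d(x,y)=-\log y(x)$. For $0<D<H(X)$ we have $s=1$ and $\phi(x)=P(x)$.

Output $P$ with probability $D/H(X)$, and otherwise a distribution that tends to the point mass at $X$. This sequence is singular and adjustable and satisfies (M2). Its rank is $0$ for uniform $X$ and $1$ otherwise. In the latter case rank $0$ is impossible at level $D$, since it would force $I\to H(X)$. Therefore $\alpha(D)=0$ and $\bar\alpha(D)=\frac12\mathbf 1_{\{V>0\}}$, although $d$ is finite-valued and optimal channels exist.

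**Example 4 (The remainder in Theorem 1).** Let $X$ be a fair bit. Let $y$ range over distributions with $y(1)\in[1/8,7/8]\setminus\{1/2\}$, and put
$$
d(x,y)=-\log y(x)+g\bigl((|y(1)-\tfrac12|-\tfrac14)_+\bigr),
$$
where $g$ is continuous and strictly increasing with $g(0)=0$. This distortion is bounded, with $D_1=h_2(1/4)$ and $D_0=\log2$.

For $D_1<D<D_0$, optimal channels exist and all their outputs are informative. The formula of [4], used without its stability hypothesis, would give $1/2$. Corollary 1 gives $\alpha(D)<1/2$.

Now let $g(\delta_n)=1/n$, with $g$ so flat that $n\delta_n\to\infty$. Time-share the binary symmetric channel of crossover probability $1/4-\delta_n$ with level $D_0$, as in Section IV-B. This gives
$$
R_{\mathrm F}^n(D)\le nR+(\alpha(D)-c\delta_n)\log n+O(1).
$$
Since $\delta_n$ can tend to zero arbitrarily slowly, the remainder $o(\log n)$ cannot be improved in general.

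We have not determined the constant terms, or the almost-sure redundancy when no sequence of least rank is adjustable. The hypotheses of Theorem 2 cover the finite-alphabet case of [4], but we do not claim that they follow from the $n$-letter conditions assumed there.
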